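\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Sel}{\operatorname{Sel}_{\mathrm{BK}}}
\numberwithin{equation}{section}

\begin{document}

\title[Eisenstein congruences and large Selmer $p$-rank]{Eisenstein congruences and modular forms with large Selmer $p$-rank}
\author{Claude}
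\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq 5$ be a prime. Ghate and Ray showed that the $p$-rank of the Bloch--Kato Selmer group is unbounded among ordinary weight $2$ modular Galois representations with coefficients in $\Z_p$. We give a short proof which needs no Iwasawa theory, no lifting of residual representations and no modularity theorem. The modular form comes from Eichler's mass formula, and the Selmer classes are Kummer classes of products of primes dividing its level. A reciprocity argument selects these primes so that the coefficient ring is $\Z_p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $f$ be a newform of weight $2$ and trivial character, and let $\cK$ be the completion of its coefficient field at a prime $\p|p$. The associated two-dimensional $\cK$-representation $V$ of $\G_\Q:=\op{Gal}(\bar\Q/\Q)$ is its own Tate dual. Each Galois stable lattice $T\subset V$ determines a divisible module $A:=V/T$ and a Bloch--Kato Selmer group $\Sel(A/\Q)$. We are concerned with how large the $p$-torsion of this group can be when $\cK=\Q_p$.

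For elliptic curves over $\Q$, the $p$-torsion of the Tate--Shafarevich group was shown to be unbounded by Cassels \cite{Cas64} for $p=3$ and by Fisher \cite{Fis01} for $p=5$. Matsuno \cite{Mat07} reached $p=13$ by means of Iwasawa theory. For arbitrary $p$, Shnidman and Weiss \cite{ShW21} found elements of order $p$ in the Tate--Shafarevich groups of twists of modular abelian varieties, and Flynn and Shnidman \cite{FS22} obtained arbitrarily large $p$-torsion for other abelian varieties. Our aim is a simpler proof of the following result, which is \cite[Theorem 1.1]{GR25}.

\begin{theorem}[Ghate and Ray]\label{main}
For every prime $p\geq 5$ and every natural number $N$, there are a cuspidal Hecke eigenform of weight $2$, a prime $\p|p$ at which it is ordinary, and an associated representation $\rho:\G_\Q\to\op{Aut}_{\Z_p}(T)\simeq\op{GL}_2(\Z_p)$ for which
\[\dim_{\F_p}\Sel(A/\Q)[p]\geq N.\]
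\end{theorem}

Our examples are residually reducible, have trivial character, and have squarefree level prime to $p$ with at most $N+4$ prime factors; see Theorem \ref{precise}. Ghate and Ray deduce Theorem \ref{main} from a lifting theorem in which the residual representation is prescribed. We neither use nor reprove that lifting theorem.

\subsection{Methodology}
The proof in \cite{GR25} extends the lifting method of Hamblen and Ramakrishna \cite{HR08}, using three types of auxiliary primes. It obtains modularity from Skinner and Wiles \cite{SW99}, and it bounds the Selmer group by passing to the cyclotomic $\Z_p$-extension and applying the Ferrero--Washington theorem. From that proof, and from Matsuno's, we keep the use of two lattices related by a $p$-isogeny.

We begin instead with a modular form. Take a prime $q\equiv-1\pmod p$ and a set $S$ consisting of an odd number of primes congruent to $2$ modulo $p$. By a theorem of Ribet \cite[Theorem 1.3(3)]{Yoo19}, some newform of level $q\prod_{\ell\in S}\ell$ is Eisenstein modulo $\p$. We include Martin's short proof \cite{Mar17} of the part that we need. If $\cK=\Q_p$, then the subgroup of $H^1(\Q,\mu_p)$ generated by $S$ supplies $\#S-2$ independent Selmer classes. This is the familiar mechanism of isogeny descent, as in \cite{Fis01}.

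The real issue is to arrange that $\cK=\Q_p$. Whatever $S$ may be, the representation is a deformation of one and the same non-split extension $W$ of $\mu_p$ by $\F_p$. If the ring of traces is larger than $\Z_p$, it has the dual numbers as a quotient, and the fixed vector of $W$ does not lift to a fixed vector of the resulting first-order deformation. The obstruction is a non-zero element of a Selmer group of $W$, and it vanishes at $q$. We choose the primes of $S$ one at a time so that no such element exists.

The idea of removing deformations by adding Steinberg primes is Ramakrishna's \cite{Ram02}; see also Khare \cite{Kha03}. Our inductive step is a version of the rank-lowering argument used by Zhang \cite{Zha14}. The field cut out by $W$ appears in the work of Wake and Wang-Erickson \cite{WWE21}, who, following Calegari and Emerton \cite{CE05}, study Eisenstein Hecke algebras through deformation theory. The saving here comes from working with $W$ rather than its adjoint, and from letting a single set of primes both control the coefficients and produce the Selmer classes.

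\subsection{Organization}
Section \ref{s2} states the standard results that we use and constructs the modular forms. Section \ref{s3} proves the lower bound for the Selmer rank. In section \ref{s4} we choose the level and determine the coefficient ring, and section \ref{s5} completes the proof.

\section{Selmer groups and modular forms}\label{s2}

Fix a prime $p\geq5$ and, by Dirichlet's theorem, a prime $q\equiv-1\pmod p$. The letter $S$ always denotes a finite set of primes congruent to $2$ modulo $p$, and $D$ denotes their product. Note that $2\not\equiv0,\pm1\pmod p$. We write $\G_v$ for a decomposition group at a prime $v$, and $\chi$ and $\bar\chi$ for the $p$-adic and mod $p$ cyclotomic characters. We identify $\F_p(1)$ with $\mu_p$, and $H^1(F,\mu_p)$ with $F^\times/F^{\times p}$.

\subsection{Cohomological facts}
We use the following consequences of local and global duality \cite[Chapters VII and VIII]{NSW08}. Let $M$ be a finite $\F_p[\G_\Q]$-module. Put $M^*:=\op{Hom}(M,\mu_p)$ and $h^i:=\dim H^i$. For a prime $v\neq p$,
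\begin{equation}\label{euler}
h^1(\Q_v,M)=h^0(\Q_v,M)+h^0(\Q_v,M^*).
\end{equation}
The same formula holds for a $\Q_p$-representation and its Tate dual.

Given $\xi\in H^1(\Q,M)$ and $\eta\in H^1(\Q,M^*)$, the local Tate pairings of their restrictions satisfy the reciprocity law
\begin{equation}\label{reciprocity}
\sum_v\langle\xi_v,\eta_v\rangle_v=0.
\end{equation}
The real place contributes nothing, as $p$ is odd. Neither does a prime $v\neq p$ at which $M$, $\xi$ and $\eta$ are unramified.

Let $\Sigma$ be a finite set of primes containing $p$ and the primes at which $M$ ramifies, and choose subspaces $\cL_v\subseteq H^1(\Q_v,M)$ for $v\in\Sigma$. By the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW08}, the global classes which are unramified outside $\Sigma$ and restrict into every $\cL_v$ form a space of dimension at least
\begin{equation}\label{wiles}
h^0(\Q,M)-h^0(\Q,M^*)-h^0(\mathbb R,M)+\sum_{v\in\Sigma}\bigl(\dim\cL_v-h^0(\Q_v,M)\bigr).
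\end{equation}

\subsection{Galois representations and the Bloch--Kato Selmer group}\label{s2.2}
Let $f$ be a weight $2$ newform on $\Gamma_0(N_f)$, with $N_f$ squarefree and prime to $p$. Denote its Fourier coefficients by $a_n$, and assume that $f$ is ordinary at $\p$, that is, $a_p\notin\p$. The representation $V$ has the following properties; see \cite[\S3.1, especially Theorem 3.1]{DDT95}.
\begin{enumerate}
\item[(V1)] It is irreducible with determinant $\chi$. At a prime $r\nmid pN_f$ it is unramified, and Frobenius has trace $a_r$.
\item[(V2)] For each prime $v|pN_f$ there is a $\G_v$-stable line $V_v^+\subset V$ and an unramified character $\lambda_v$ such that $\G_v$ acts by $\chi\lambda_v^{-1}$ on $V_v^+$ and by $\lambda_v$ on $V/V_v^+$. If $v|N_f$, then $V$ is ramified at $v$ and $\lambda_v(\op{Frob}_v)=a_v=\pm1$.
\item[(V3)] It is a direct summand of the rational $p$-adic Tate module of $J_0(N_f)$, which has good reduction at $p$. Hence every finite subquotient of a stable $\Z_p$-lattice comes from a finite flat group scheme over $\Z_p$.
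\end{enumerate}
By strong multiplicity one, the traces in (V1) generate $\cK$ over $\Q_p$. We shall combine (V3) with the following fact: if an $\F_p[\G_p]$-module extension of $\F_p$ by $\mu_p$ is finite flat, then its class in $\Q_p^\times/\Q_p^{\times p}$ is represented by a unit \cite[Proposition 8.2]{Edi92}.

For $A=V/T$, the group $\Sel(A/\Q)$ of \cite{BK90} consists of the classes in $H^1(\Q,A)$ whose restriction at each prime $v$ lies in the image of a certain subspace $H^1_{\mathrm f}(\Q_v,V)\subseteq H^1(\Q_v,V)$. This is the unramified subspace when $v\neq p$, and the kernel of the map to $H^1(\Q_p,V\otimes\mathbf B_{\mathrm{cris}})$ when $v=p$. For $v\nmid pN_f$, every unramified class satisfies the condition at $v$, since $V/(\op{Frob}_v-1)V$ maps onto $A/(\op{Frob}_v-1)A$. At all other primes our classes will be zero.

\subsection{Eisenstein congruences}

\begin{definition}
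A pair $(f,\p)$ is \emph{$S$-Eisenstein} if $f$ is a weight $2$ newform on $\Gamma_0(D)$ or $\Gamma_0(qD)$ such that $a_\ell=1$ for all $\ell\in S$, and $a_r\equiv1+r\pmod\p$ for all primes $r\nmid qD$.
\end{definition}

The case $r=p$ shows that such a form is ordinary at $\p$.

\begin{proposition}[Ribet]\label{existence}
If $\#S$ is odd, then an $S$-Eisenstein pair exists.
\end{proposition}

\begin{proof}
We follow \cite[\S\S1--2]{Mar17}. Let $X$ be the set of right ideal classes of an Eichler order of level $q$ in the definite quaternion algebra of discriminant $D$. For $x\in X$, let $w_x$ be half the number of units in the corresponding left order. Then $w_x$ divides $12$, and Eichler's mass formula gives
\[m:=\sum_{x\in X}\frac1{w_x}=\frac{q+1}{12}\prod_{\ell\in S}(\ell-1)\in p\Z_p.\]
The Brandt operators $T_r$, for primes $r\neq q$, act on functions $X\to\Z_p$. They commute, and they preserve the saturated submodule
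\[M:=\Bigl\{\phi:X\to\Z_p\ \Bigm|\ \sum_x\phi(x)/w_x=0\Bigr\}.\]
The constant function $1$ has eigenvalue $1+r$ for $r\nmid qD$ and eigenvalue $1$ for $r\in S$. Subtracting $mw_x$ from its value at a single point $x$ gives an element of $M$ congruent to $1$ modulo $p$. So these eigenvalues occur in $M/pM$, and by the Deligne--Serre lemma \cite[Lemme 6.11]{DS74} they lift to a system of eigenvalues in $M\otimes\bar\Q_p$. By the Jacquet--Langlands correspondence, any such system is $(a_r)_{r\neq q}$ for a weight $2$ newform on $\Gamma_0(D)$ or $\Gamma_0(qD)$ and an embedding of its coefficient field in $\bar\Q_p$. The embedding determines $\p$. For $\ell\in S$ we have $a_\ell=\pm1$ and $a_\ell\equiv1\pmod\p$, so $a_\ell=1$.
\end{proof}

\section{Selmer ranks and Kummer classes}\label{s3}

In this section we exhibit the Selmer classes, under two hypotheses which section \ref{s4} will provide.

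\begin{proposition}\label{kummer}
Let $(f,\p)$ be $S$-Eisenstein. Assume that $\cK=\Q_p$, and that a stable lattice $L\subset V$ admits a $\G_\Q$-equivariant surjection onto $\mu_p$. Let $T$ be the kernel and $A:=V/T$. Then
\[\dim_{\F_p}\Sel(A/\Q)[p]\geq\#S-2.\]
\end{proposition}

\begin{proof}
The exact sequence $0\to\mu_p\to A\to V/L\to0$ gives a map
\[\iota:\Q^\times/\Q^{\times p}\longrightarrow H^1(\Q,A)[p]\]
whose kernel is a quotient of $H^0(\Q,V/L)$. The $p$-torsion of the latter group is $H^0(\Q,L/pL)$, which has dimension at most $1$ because $L/pL$ maps onto $\mu_p$. Hence $\dim\ker\iota\leq1$.

In the subgroup of $\Q^\times/\Q^{\times p}$ generated by $S$, let $U$ consist of the elements which are $p$-th powers in $\Q_p$. Since $\Z_p^\times/\Z_p^{\times p}$ has order $p$, we have $\dim U\geq\#S-1$. It suffices to show that $\iota(x)\in\Sel(A/\Q)$ for every $x\in U$.

The class $x$ is unramified at the primes not dividing $pqD$, and is trivial at $p$. It is also trivial at $q$, since $q\not\equiv1\pmod p$ and so every $q$-adic unit is a $p$-th power. It remains to consider $\ell\in S$.

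Here $\lambda_\ell=1$, so $\G_\ell$ acts trivially on $L/(L\cap V_\ell^+)$. It acts non-trivially on $L/T=\mu_p$, and therefore $L\cap V_\ell^+$ maps onto $L/T$. Thus $\mu_p$ lies in the image of $V_\ell^+\simeq\Q_p(1)$ in $A$, and this image is a copy of $\mu_{p^\infty}$. By Kummer theory, $H^1(\Q_\ell,\Q_p(1))$ maps onto $H^1(\Q_\ell,\mu_{p^\infty})=\Q_\ell^\times\otimes\Q_p/\Z_p$. So $\iota(x)_\ell$ comes from $H^1(\Q_\ell,V)$. A non-zero $\G_\ell$-fixed vector would split the filtration in (V2) and make $V$ unramified at $\ell$. Hence $H^0(\Q_\ell,V)=0$, and $H^1(\Q_\ell,V)=0$ by \eqref{euler} and self-duality. We conclude that $\iota(x)_\ell=0$.
\end{proof}

\section{First-order deformations of a reducible representation}\label{s4}

We construct the module $W$, use it to choose $S$, and then show that this choice forces $\cK=\Q_p$.

\subsection{The residual representation}
The Tate dual of $\F_p(-1)$ is $\F_p(2)$, so \eqref{euler} gives
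\begin{equation}\label{local}
h^1(\Q_q,\F_p(-1))=1,\qquad h^1(\Q_\ell,\F_p(-1))=0\quad\text{for }\ell\equiv2\ (\mathrm{mod}\ p).
\end{equation}
Let $\cC\subset H^1(\Q,\F_p(-1))$ be the space of classes which are trivial at $p$ and unramified away from $q$.

\begin{lemma}\label{unique}
The space $\cC$ is one-dimensional, and its non-zero elements are ramified at $q$.
\end{lemma}

\begin{proof}
Apply \eqref{wiles} with $\Sigma=\{p,q\}$, $\cL_p=0$ and $\cL_q=H^1(\Q_q,\F_p(-1))$. All the $h^0$ terms vanish, so $\dim\cC\geq1$.

Suppose that a class in $\cC$ is unramified at $q$. Its restriction to $\Q(\mu_p)$ is an equivariant homomorphism from the class group of $\Q(\mu_p)$ to $\F_p(-1)$. By Herbrand's theorem \cite[Theorem 6.17]{Was97}, such a homomorphism can be non-zero only if $p$ divides the Bernoulli number $B_2=1/6$. So the restriction vanishes, and so does the class, because $[\Q(\mu_p):\Q]$ is prime to $p$. In particular, $\cC$ embeds in $H^1(\Q_q,\F_p(-1))$, which is a line by \eqref{local}.
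\end{proof}

Fix a non-zero element of $\cC$ and let
\[0\longrightarrow\F_pe\longrightarrow W\longrightarrow\mu_p\longrightarrow0\]
be the corresponding extension, where $e$ is a fixed vector. The isomorphism class of the module $W$ is independent of this choice, and the determinant identifies $W^*$ with $W$. Since $W$ is ramified at $q$, \emph{its only $\G_q$-stable line is $\F_pe$.}

\begin{lemma}\label{chebotarev}
If $\xi\in H^1(\Q,W)$ is non-zero, then $\xi_\ell$ is unramified and non-zero for infinitely many primes $\ell\equiv2\pmod p$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the image and $H$ the kernel of $\G_\Q\to\op{Aut}(W)$. The unipotent subgroup $P\subset\Delta$ has index prime to $p$, and is isomorphic to $\F_p(-1)$ under conjugation. As $p\geq5$, we get $H^1(\Delta,\F_p(i))=\op{Hom}_\Delta(P,\F_p(i))=0$ for $i=0,1$. Thus $H^1(\Delta,W)=0$. Represent $\xi$ by a cocycle. By inflation-restriction, $\xi(H)$ is a non-zero submodule of $W$, so $\xi(\tau)=e$ for some $\tau\in H$.

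Choose $g\in\G_\Q$ with $\bar\chi(g)=2$. Then $(g-1)W$ is the eigenline of $g$ with eigenvalue $2$, and does not contain $e$. Since $\xi(\tau g)=e+\xi(g)$, we may replace $g$ by $\tau g$ if necessary and assume that $\xi(g)\notin(g-1)W$. Take a finite Galois extension of $\Q$ through whose Galois group both $\xi$ and the action on $W$ factor. By the Chebotarev density theorem, infinitely many primes $\ell$ are unramified in it and have the image of $g$ as a Frobenius element. These primes have the required properties.
\end{proof}

\subsection{The choice of level}
Let $v$ be $p$ or a prime congruent to $2$ modulo $p$. By the definition of $\cC$ and by \eqref{local}, the $\G_v$-module $W$ splits, uniquely, as $\F_pe\oplus\mu_p$. Hence
\[H^1(\Q_v,W)=\op{Hom}(\G_v,\F_p)\oplus\Q_v^\times/\Q_v^{\times p}.\]
For a global class $\xi$, we write $\xi_v=(\theta_v(\xi),x_v(\xi))$ accordingly. Both summands are isotropic for the Tate pairing. The pairing between them is perfect, and is given up to sign by $(\theta,x)\mapsto\theta(\op{rec}_vx)$, where $\op{rec}_v$ is the local reciprocity map. When $v\neq p$, each summand is a line, and the first is the unramified subspace.

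\begin{definition}\label{rigid}
Let $\cH_S$ be the space of classes $\xi\in H^1(\Q,W)$ such that
\begin{enumerate}
\item $\xi$ is unramified at every prime not dividing $pqD$,
\item $\theta_\ell(\xi)=0$ for every $\ell\in S$,
\item $\theta_p(\xi)$ is unramified and $x_p(\xi)$ is represented by a unit.
\end{enumerate}
We call $S$ \emph{rigid} if the restriction map $\cH_S\to H^1(\Q_q,W)$ is injective.
\end{definition}

Each of these local conditions is isotropic. For (3), this is because unramified characters vanish on the images of units.

\begin{proposition}\label{levels}
For every $n\geq0$ there is a rigid set with $n$ elements.
\end{proposition}

\begin{proof}
First let $S=\emptyset$, and take $\eta\in\cH_\emptyset$ with $\eta_q=0$. The image of $\eta$ in $H^1(\Q,\mu_p)=\Q^\times/\Q^{\times p}$ has valuation divisible by $p$ at every prime, and so is trivial. Thus $\eta$ comes from a homomorphism $\theta:\G_\Q\to\F_p$. By (1) and (3), $\theta$ is unramified away from $q$. It is unramified at $q$ too, since $q\not\equiv1\pmod p$. Therefore $\theta=0$, and the empty set is rigid.

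Now let $S$ be rigid. Apply \eqref{wiles} to $\cH_S$. The two global terms cancel and the real place contributes $-1$. We have $h^0(\Q_v,W)=1$ for every $v|pqD$. The local condition has dimension $1$ at each prime of $S$, dimension $2$ at $p$, and dimension $2$ at $q$ by \eqref{euler}. Hence $\dim\cH_S\geq-1+1+1=1$. Choose a non-zero $\xi\in\cH_S$, and then a prime $\ell\notin S$ as in Lemma \ref{chebotarev}. We claim that $S\cup\{\ell\}$ is rigid.

Take $\eta\in\cH_{S\cup\{\ell\}}$ with $\eta_q=0$. At every prime other than $q$ and $\ell$, the classes $\xi$ and $\eta$ satisfy the same isotropic condition. So \eqref{reciprocity} reduces to
\[\langle\xi_\ell,\eta_\ell\rangle_\ell=0.\]
But $\xi_\ell$ spans the first summand of $H^1(\Q_\ell,W)$, and $\eta_\ell$ lies in the second. It follows that $\eta_\ell=0$. Then $\eta\in\cH_S$, and $\eta=0$ because $S$ is rigid.
\end{proof}

\subsection{The coefficient ring}
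Let $(f,\p)$ be $S$-Eisenstein, and let $R\subset\cK$ be the $\Z_p$-algebra generated by the traces of $\G_\Q$ on $V$. It is a local ring, finite over $\Z_p$, with fraction field $\cK$. Denote its maximal ideal by $\m$. By the Chebotarev density theorem the trace is congruent to $1+\chi$ modulo $\m$, so $R/\m=\F_p$. The next lemma is an instance of Ribet's lattice construction \cite{Rib76}, in the form found in \cite[\S1.5]{BC09}.

\begin{lemma}\label{lattice}
There is a $\G_\Q$-stable free $R$-module $L\subset V$ of rank $2$ such that $L/\m L\simeq W$. In particular, $f$ has level $qD$.
\end{lemma}

\begin{proof}
Choose a basis $u_1,u_2$ of $V$ in which a complex conjugation $j$ acts by $\op{diag}(1,-1)$, and let $\left(\begin{smallmatrix}a(g)&b(g)\\c(g)&d(g)\end{smallmatrix}\right)$ be the matrix of $g\in\G_\Q$. The entries $a(g)$ and $d(g)$ are $\frac12(\op{tr}g\pm\op{tr}jg)$. So they lie in $R$, and reduce to $1$ and $\bar\chi(g)$ respectively. Consequently
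\[b(g)c(g')=a(gg')-a(g)a(g')\in\m\qquad(g,g'\in\G_\Q).\]
Let $B\subset\cK$ be the $R$-module generated by all the $b(g)$. It is finitely generated because $\G_\Q$ is compact, and non-zero because $V$ is irreducible. The relations above show that $L:=Bu_1\oplus Ru_2$ is stable, and that there is an exact sequence
\begin{equation}\label{extension}
0\longrightarrow B/\m B\longrightarrow L/\m L\longrightarrow\mu_p\longrightarrow0
\end{equation}
with trivial action on $B/\m B$. The image of $L\cap V_p^+$ in $L/\m L$ is a $\G_p$-submodule on which inertia acts by $\bar\chi$, and the quotient by it is unramified. Since $\bar\chi$ is ramified at $p$, this image is a complement to $B/\m B$. Thus \eqref{extension} splits over $\G_p$.

Pushing out \eqref{extension} along a linear form $t:B/\m B\to\F_p$ gives the representation $\left(\begin{smallmatrix}1&t\circ b\\0&\bar\chi\end{smallmatrix}\right)$. Its extension class $\kappa_t\in H^1(\Q,\F_p(-1))$ is linear in $t$. It is unramified away from $pqD$, trivial at $p$ as just shown, and trivial at the primes of $S$ by \eqref{local}. Hence $\kappa_t\in\cC$. If $\kappa_t=0$, then the $(-1)$-eigenline of $j$ is stable, so $t\circ b=0$ and $t=0$. Lemma \ref{unique} now gives $\dim B/\m B\leq1$. By Nakayama's lemma $B$ is cyclic, so $B\simeq R$. Therefore $L$ is free, and \eqref{extension} is given by a non-zero element of $\cC$. The last assertion holds because $W$ is ramified at $q$.
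\end{proof}

\begin{proposition}\label{coefficients}
If $S$ is rigid, then $R=\Z_p$, and hence $\cK=\Q_p$.
\end{proposition}

\begin{proof}
Suppose that $R\neq\Z_p$. Then $R/pR$ is a finite local $\F_p$-algebra of dimension at least $2$ with residue field $\F_p$. So there is a surjective ring homomorphism $R\to\F_p[\epsilon]$, where $\epsilon^2=0$. Put $E:=L\otimes_R\F_p[\epsilon]$, with $L$ as in Lemma \ref{lattice}. Then $E/\epsilon E=W$, and multiplication by $\epsilon$ identifies $W$ with $\epsilon E$. Choose a lift $\tilde e\in E$ of $e$. The formula
\[g\tilde e-\tilde e=\epsilon\,\xi(g)\]
defines a class $\xi\in H^1(\Q,W)$, unramified away from $pqD$. Its restriction to a subgroup of $\G_\Q$ is zero exactly when that subgroup fixes some lift of $e$. We show that $\xi\in\cH_S$ and that $\xi_q=0$.

For each $v|pqD$, some element of $\G_v$ acts on $V_v^+$ and $V/V_v^+$ by scalars in $\Z_p$ which are distinct modulo $p$. Indeed, take a Frobenius element if $v\neq p$, and an inertia element outside $\ker\bar\chi$ if $v=p$. Then $L$ is the direct sum of the two eigenmodules of this element, one of which is $L\cap V_v^+$. Both are free of rank $1$, as $R$ is local. So the image $E_v^+$ of $L\cap V_v^+$ in $E$ is a free direct summand of rank $1$, and $\G_v$ acts on $E_v^+$ and $E/E_v^+$ through $\chi\lambda_v^{-1}$ and $\lambda_v$ respectively.

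For $v\in S\cup\{p\}$, the reduction of $E_v^+$ is a stable line in $W$ with non-trivial action, and hence is the summand $\mu_p$. Thus $\tilde e$ generates $E/E_v^+$, and $\G_v$ acts on this quotient by $1+\epsilon\,\theta_v(\xi)$. Comparing with $\lambda_v$, we see that $\theta_p(\xi)$ is unramified and that $\theta_\ell(\xi)=0$ for $\ell\in S$. Moreover, $x_p(\xi)$ is the class of the extension
\[0\longrightarrow\mu_p\longrightarrow(\F_p\tilde e+\epsilon E)/\F_p\epsilon\tilde e\longrightarrow\F_p\longrightarrow0.\]
This extension is finite flat at $p$ by (V3), so $x_p(\xi)$ is represented by a unit. Hence $\xi\in\cH_S$.

The reduction of $E_q^+$ is a $\G_q$-stable line in $W$, and must be $\F_pe$. So the $\Z_p^\times$-valued character $\chi\lambda_q^{-1}$ is trivial modulo $p$. Since $pE=0$, the group $\G_q$ acts trivially on $E_q^+$, which contains a lift of $e$. Hence $\xi_q=0$.

Rigidity now gives $\xi=0$, so we may take $\tilde e$ to be fixed by $\G_\Q$. As $\tilde e$ is part of a basis of $E$, every $g\in\G_\Q$ has trace $1+\det g=1+\bar\chi(g)\in\F_p$ on $E$. But the traces generate $R$, and this contradicts the surjectivity of $R\to\F_p[\epsilon]$.
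\end{proof}

\section{Main results}\label{s5}

Combining the preceding sections gives a quantitative form of Theorem \ref{main}.

\begin{theorem}\label{precise}
Let $p\geq5$ and $q\equiv-1\pmod p$ be primes, and let $n$ be an odd positive integer. There are distinct primes $\ell_1,\dots,\ell_n\equiv2\pmod p$, a weight $2$ newform $f$ on $\Gamma_0(q\ell_1\cdots\ell_n)$, and a prime $\p|p$ of its coefficient field, such that:
\begin{enumerate}
\item $\cK=\Q_p$ and $f$ is ordinary at $\p$;
\item the semisimplified residual representation is $1\oplus\bar\chi$;
\item for some stable lattice $T\subset V$, the module $A=V/T$ satisfies
\[\dim_{\F_p}\Sel(A/\Q)[p]\geq n-2.\]
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a rigid set $S=\{\ell_1,\dots,\ell_n\}$ by Proposition \ref{levels}, and an $S$-Eisenstein pair $(f,\p)$ by Proposition \ref{existence}. Then $a_p\equiv1\pmod\p$, and Proposition \ref{coefficients} gives $R=\Z_p$ and $\cK=\Q_p$. By Lemma \ref{lattice}, the level is $q\ell_1\cdots\ell_n$ and there is a stable lattice $L$ with $L/pL\simeq W$. This proves (1) and (2). Since $W$ maps onto $\mu_p$, Proposition \ref{kummer} gives (3).
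\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{precise} with $n$ equal to whichever of $N+2$ and $N+3$ is odd, and let $\rho$ be the action of $\G_\Q$ on $T\simeq\Z_p^2$.
\end{proof}

\begin{thebibliography}{WWE21}

\bibitem[BC09]{BC09}
J.~Bella\"iche and G.~Chenevier.
\newblock Families of Galois representations and Selmer groups.
\newblock {\em Ast\'erisque}, 324, 2009.

\bibitem[BK90]{BK90}
S.~Bloch and K.~Kato.
\newblock $L$-functions and Tamagawa numbers of motives.
\newblock In {\em The Grothendieck Festschrift, Vol.~I}, pages 333--400. Birkh\"auser, 1990.

\bibitem[Cas64]{Cas64}
J.~W.~S. Cassels.
\newblock Arithmetic on curves of genus 1. VI. The Tate--\v Safarevi\v c group can be arbitrarily large.
\newblock {\em J. Reine Angew. Math.}, 214/215:65--70, 1964.

\bibitem[CE05]{CE05}
F.~Calegari and M.~Emerton.
\newblock On the ramification of Hecke algebras at Eisenstein primes.
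\newblock {\em Invent. Math.}, 160:97--144, 2005.

\bibitem[DDT95]{DDT95}
H.~Darmon, F.~Diamond, and R.~Taylor.
\newblock Fermat's last theorem.
\newblock In {\em Current developments in mathematics, 1995}, pages 1--154. International Press.

\bibitem[DS74]{DS74}
P.~Deligne and J.-P. Serre.
\newblock Formes modulaires de poids 1.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 7:507--530, 1974.

\bibitem[Edi92]{Edi92}
B.~Edixhoven.
\newblock The weight in Serre's conjectures on modular forms.
\newblock {\em Invent. Math.}, 109:563--594, 1992.

\bibitem[Fis01]{Fis01}
T.~Fisher.
\newblock Some examples of 5 and 7 descent for elliptic curves over $\Q$.
\newblock {\em J. Eur. Math. Soc.}, 3:169--201, 2001.

\bibitem[FS22]{FS22}
E.~V. Flynn and A.~Shnidman.
\newblock Arbitrarily large $p$-torsion in Tate--Shafarevich groups.
\newblock arXiv:2209.08088, 2022.

\bibitem[GR25]{GR25}
E.~Ghate and A.~Ray.
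\newblock Deformations of reducible Galois representations with large Selmer $p$-rank.
\newblock arXiv:2504.16287, 2025.

\bibitem[HR08]{HR08}
S.~Hamblen and R.~Ramakrishna.
\newblock Deformations of certain reducible Galois representations. II.
\newblock {\em Amer. J. Math.}, 130:913--944, 2008.

\bibitem[Kha03]{Kha03}
C.~Khare.
\newblock On isomorphisms between deformation rings and Hecke rings.
\newblock {\em Invent. Math.}, 154:199--222, 2003.

\bibitem[Mar17]{Mar17}
K.~Martin.
\newblock The Jacquet--Langlands correspondence, Eisenstein congruences, and integral $L$-values in weight 2.
\newblock {\em Math. Res. Lett.}, 24:1775--1795, 2017.
\newblock Corrected version: arXiv:1601.03284.

\bibitem[Mat07]{Mat07}
K.~Matsuno.
\newblock Construction of elliptic curves with large Iwasawa $\lambda$-invariants and large Tate--Shafarevich groups.
\newblock {\em Manuscripta Math.}, 122:289--304, 2007.

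\bibitem[NSW08]{NSW08}
J.~Neukirch, A.~Schmidt, and K.~Wingberg.
\newblock {\em Cohomology of number fields}.
\newblock Springer, second edition, 2008.

\bibitem[Ram02]{Ram02}
R.~Ramakrishna.
\newblock Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur.
\newblock {\em Ann. of Math. (2)}, 156:115--154, 2002.

\bibitem[Rib76]{Rib76}
K.~A. Ribet.
\newblock A modular construction of unramified $p$-extensions of $\Q(\mu_p)$.
\newblock {\em Invent. Math.}, 34:151--162, 1976.

\bibitem[ShW21]{ShW21}
A.~Shnidman and A.~Weiss.
\newblock Elements of prime order in Tate--Shafarevich groups of abelian varieties over $\Q$.
\newblock arXiv:2106.14096, 2021.

\bibitem[SW99]{SW99}
C.~M. Skinner and A.~J. Wiles.
\newblock Residually reducible representations and modular forms.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 89:5--126, 1999.

\bibitem[Was97]{Was97}
L.~C. Washington.
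\newblock {\em Introduction to cyclotomic fields}.
\newblock Springer, second edition, 1997.

\bibitem[WWE21]{WWE21}
P.~Wake and C.~Wang-Erickson.
\newblock The Eisenstein ideal with squarefree level.
\newblock {\em Adv. Math.}, 380:107543, 2021.

\bibitem[Yoo19]{Yoo19}
H.~Yoo.
\newblock Non-optimal levels of a reducible mod $\ell$ modular representation.
\newblock {\em Trans. Amer. Math. Soc.}, 371:3805--3830, 2019.

\bibitem[Zha14]{Zha14}
W.~Zhang.
\newblock Selmer groups and the indivisibility of Heegner points.
\newblock {\em Camb. J. Math.}, 2:191--253, 2014.

\end{thebibliography}
\end{document}
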